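\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title[Common hypercyclic vectors for uniformly mixing groups]{Common hypercyclic vectors for uniformly mixing groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Let $(T_a)_{a\in\RR^d}$ be a strongly continuous operator group with the uniform mixing property. Bayart proved that the operators $T_a$, $a\neq0$, share a residual set of hypercyclic vectors. We show that this follows from Dirichlet's pigeonhole argument, applied to a single lattice. We also give a short proof of the general form of his theorem, which concerns sequences $(T_{\lambda_na})$, by colouring a cubic grid periodically.
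\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a separable $F$-space. Given a sequence $(T_n)$ of continuous linear operators on $X$, we write $HC(T_n)$ for the set of its hypercyclic vectors, that is, of those $f\in X$ for which $\{T_nf;\ n\geq1\}$ is dense. For the powers of a single operator $T$ we write $HC(T)$. A strongly continuous operator group is a family $(T_a)_{a\in\RR^d}$ of such operators with $T_0=\mathrm{Id}$ and $T_{a+b}=T_aT_b$, for which every map $a\mapsto T_af$ is continuous. The model is the group of translations $\tau_af=f(\cdot+a)$ on the space $H(\CC)$ of entire functions.

Countably many hypercyclic operators always share a hypercyclic vector, by Baire's theorem. The study of uncountable families began with the multiples of the backward shift, treated by Abakumov and Gordon \cite{AG}. Costakis and Sambarino \cite{CS} then proved that $\bigcap_{a\neq0}HC(\tau_a)$ is residual in $H(\CC)$. Shkarin \cite{Sh} extended this to the nonzero multiples of the translations, and Tsirivas \cite{T1,T2} to sequences $(\tau_{\lambda_na})$ with $(\lambda_n)$ of moderate growth. For other families, such as products of weighted shifts, the dimension of the parameter set is an obstruction (see \cite{BCM,CEMM}). Bayart showed that it is no obstruction for groups which mix in a suitably uniform way.

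\begin{theorem}[{Bayart \cite[Theorem 1.1]{B}}]\label{THMITERATES}
If a strongly continuous operator group $(T_a)_{a\in\RR^d}$ on $X$ has the uniform mixing property, then $\bigcap_{a\in\RR^d\setminus\{0\}}HC(T_a)$ is residual in $X$.
\end{theorem}

He obtained this as the case $\lambda_n=n$ of a more general statement. The hypotheses of both theorems are recalled in Definitions \ref{DEFMIXING} and \ref{DEFSG}.

\begin{theorem}[{Bayart \cite[Theorem 2.8]{B}}]\label{THMSG}
If $(T_a)_{a\in\RR^d}$ is as in Theorem \ref{THMITERATES} and $(\lambda_n)$ is an increasing sequence of positive numbers with property (SG), then $\bigcap_{a\in\RR^d\setminus\{0\}}HC(T_{\lambda_na})$ is residual in $X$.
\end{theorem}

The purpose of this note is to give short, self-contained proofs of these two theorems. We keep the first step of \cite{B}, which is a reduction to a geometric problem. Given a compact set $K\subset\RR^d\setminus\{0\}$, a large $C$ and a small $\veps$, one needs finitely many points, at distance at least $C$ from each other and from the origin, such that every sequence $(\lambda_na)$ with $a\in K$ comes within $\veps$ of one of them. The work in \cite{B} lies in constructing these points. An induction on $d$ arranges a subsequence of $(\lambda_n)$ into a tree of depth $d$, with a lower bound for a sum of reciprocals at each branching \cite[Lemma 2.6 and Corollary 2.7]{B}. A net with unequal steps is built from this tree, one coordinate at a time, on small subsets of an open orthant. These nets are then glued together, and the coordinate subspaces are handled separately. We know of no other earlier proof in this generality.

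\medskip

We use none of this construction. For $\lambda_n=n$ there is nothing to construct: the lattice $C\ZZ^d$ solves the problem, because the multiples of any vector return close to it within a bounded time. This is Dirichlet's theorem on simultaneous approximation. The same picture of a lattice blocking every direction is familiar from P\'olya's orchard problem (see \cite{Al}).

For general $(\lambda_n)$, the point is that property (SG) provides blocks of arbitrarily many terms which agree \emph{up to a factor $2$}. All the terms of such a block can use the same cubic grid. We distribute them among the cubes according to residue classes, and the dimension then only affects the number of classes. This second argument has planar ancestors. A cyclic distribution of the times along a circle appears in \cite[Lemma 3.4]{Sh} and in \cite[Sections 3 and 4]{T2}, both of which build on \cite{CS}. The device of giving later blocks to parameters of larger modulus is also in \cite{T2}.

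\medskip

Section \ref{SECLATTICE} contains the reduction and the proof of Theorem \ref{THMITERATES}. Theorem \ref{THMSG} is proved in Section \ref{SECSG}. The only results used without proof are the theorems of Baire and of Banach and Steinhaus.

\section{Uniform mixing and lattices}\label{SECLATTICE}

\subsection{Reduction to a covering problem}

We equip $\RR^d$ with the supremum norm and we set, for each integer $m\geq1$,
$$K_m=\big\{a\in\RR^d;\ 1/m\leq\|a\|\leq m\big\}.$$
A set $S\subset\RR^d$ is called \emph{$C$-sparse} if $\|s\|\geq C$ for all $s\in S$ and $\|s-s'\|\geq C$ for all distinct $s,s'\in S$. The next definition, taken from \cite{B}, does not depend on the choice of the norm.

\begin{definition}\label{DEFMIXING}
The group $(T_a)_{a\in\RR^d}$ has the \emph{uniform mixing property} if to each pair $U,V$ of nonempty open subsets of $X$ corresponds a constant $C>0$ such that, whenever $S\subset\RR^d$ is finite and $C$-sparse, some $f\in U$ satisfies $T_sf\in V$ for all $s\in S$.
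\end{definition}

The following proposition is a version of \cite[Theorem 2.2]{B}. We include its proof, which is the usual category argument.

\begin{proposition}\label{PROPREDUCTION}
Let $(T_a)_{a\in\RR^d}$ be as in Theorem \ref{THMITERATES} and let $(\lambda_n)$ be a sequence of positive numbers. Suppose that, for all $m\geq1$ and all $\veps,C>0$, there is a finite $C$-sparse set $S\subset\RR^d$ such that
\begin{equation}\label{EQCOVER}
\forall a\in K_m,\ \exists n\geq1,\ \exists s\in S,\quad \|\lambda_na-s\|<\veps.
\end{equation}
Then $\bigcap_{a\neq0}HC(T_{\lambda_na})$ is a dense $G_\delta$ subset of $X$.
\end{proposition}

\begin{proof}
As $a$ runs over a compact set, the operators $T_a$ form a pointwise bounded family on an $F$-space, which is equicontinuous by the Banach--Steinhaus theorem. Hence $(a,f)\mapsto T_af$ is jointly continuous. For $m\geq1$ and $V\subset X$ open and nonempty, put
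$$G(m,V)=\big\{f\in X;\ \forall a\in K_m,\ \exists n\geq1,\ T_{\lambda_na}f\in V\big\}.$$
The set in the statement is the intersection of the $G(m,V)$ over all $m$ and all $V$ in a countable base of $X$. By Baire's theorem, it is enough to check that each $G(m,V)$ is open and dense.

The complement of $G(m,V)$ is the projection on $X$ of the closed set
$$\big\{(a,f)\in K_m\times X;\ \forall n\geq1,\ T_{\lambda_na}f\notin V\big\}.$$
This projection is closed because $K_m$ is compact.

Now let $U\subset X$ be open and nonempty. Joint continuity at a point of $\{0\}\times V$ gives $\veps>0$ and a nonempty open set $W$ with $T_b(W)\subset V$ whenever $\|b\|<\veps$. Let $C$ be the uniform mixing constant of the pair $U,W$, and let $S$ be a finite $C$-sparse set satisfying \eqref{EQCOVER}. There is $f\in U$ with $T_sf\in W$ for all $s\in S$. For $a\in K_m$, and $n,s$ as in \eqref{EQCOVER}, we get
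$$T_{\lambda_na}f=T_{\lambda_na-s}(T_sf)\in V.$$
Thus $f\in U\cap G(m,V)$.
\end{proof}

\subsection{Common hypercyclic vectors for the iterates}

\begin{proof}[Proof of Theorem \ref{THMITERATES}]
Since $T_a^n=T_{na}$, we apply Proposition \ref{PROPREDUCTION} with $\lambda_n=n$. Given $m,\veps,C$, choose a positive integer $q$ with $C/q\leq\min(\veps,1/m)$ and consider the finite $C$-sparse set
$$S=\big\{s\in C\ZZ^d;\ 0<\|s\|\leq q^dm+1\big\}.$$
Let $a\in K_m$. Divide $[0,C)^d$ into $q^d$ half-open cubes of side $C/q$. Modulo $C\ZZ^d$, two of the points $0,a,2a,\dots,q^da$ fall in the same cube. Subtracting them, we find $n\in\{1,\dots,q^d\}$ and $s\in C\ZZ^d$ with
$$\|na-s\|<C/q\leq\min(\veps,1/m).$$
As $1/m\leq\|na\|\leq q^dm$, the point $s$ belongs to $S$. This proves \eqref{EQCOVER}.
\end{proof}

\section{Sequences with property (SG)}\label{SECSG}

\subsection{Many terms of comparable size}

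We first recall the growth condition introduced in \cite[Definition 2.4]{B}.

\begin{definition}\label{DEFSG}
An increasing sequence $(\lambda_n)$ of positive numbers has \emph{property (SG)} if, for each $B>0$, one can find $\rho>1$ and a subsequence $(\mu_n)$ satisfying, for all $n$,
$$\mu_{n+1}\geq\rho\mu_n\qquad\textrm{and}\qquad\sum_{k>n}\frac1{\mu_k}>\frac B{\mu_n}.$$
\end{definition}

We shall use it only through the following consequence.

\begin{lemma}\label{LEMBLOCKS}
Suppose that $(\lambda_n)$ has property (SG). For every integer $J\geq1$, there are $\rho>1$ and a subsequence $(\mu_n)$ of $(\lambda_n)$ such that $\mu_{n+1}\geq\rho\mu_n$ for all $n$, and $\mu_{n+J}\leq2\mu_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Take $\rho$ and $(\mu_n)$ from Definition \ref{DEFSG} with $B=2J$. If there were some $N$ with $\mu_{n+J}>2\mu_n$ for all $n\geq N$, we would reach the contradiction
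\[
\sum_{k>N}\frac1{\mu_k}=\sum_{l\geq0}\sum_{j=1}^J\frac1{\mu_{N+lJ+j}}\leq\sum_{l\geq0}\frac J{2^l\mu_N}=\frac B{\mu_N}.\qedhere
\]
\end{proof}

\subsection{Common hypercyclic vectors along the sequence}

We cut $K_m$ into thin shells and each shell into small cells. Every shell receives its own block of terms, and the colour of a cell decides which term of the block it uses.

\begin{proof}[Proof of Theorem \ref{THMSG}]
Fix $m,\veps,C$ as in Proposition \ref{PROPREDUCTION}. Choose an integer $q$ with $(q-1)\veps/2\geq C$ and put $J=q^d$. Number the classes of $\ZZ^d$ modulo $q\ZZ^d$ from $1$ to $J$, and let the colour $c(z)$ of $z\in\ZZ^d$ be the number of its class. Let $\rho$ and $(\mu_n)$ be given by Lemma \ref{LEMBLOCKS} for this $J$, and put $\sigma=\sqrt\rho$. For $I$ large enough, the shells
$$L_i=\big\{a\in K_m;\ \sigma^i\leq m\|a\|<\sigma^{i+1}\big\},\qquad 0\leq i\leq I,$$
partition $K_m$. By the lemma, and since $\mu_n\to+\infty$, we can pick indices $n_0,\dots,n_I$ with
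$$(1-1/\sigma)\mu_{n_0}\geq mC,\qquad n_{i+1}\geq n_i+J,\qquad \mu_{n_i+J}\leq2\mu_{n_i}.$$

Set $h_i=\veps/(2\mu_{n_i})$. By a \emph{cell} we mean a nonempty set of the form
$$P=L_i\cap h_i\big(z+[0,1)^d\big),\qquad 0\leq i\leq I,\ z\in\ZZ^d.$$
The cells form a finite partition of $K_m$. For each cell $P$, choose a point $x_P\in P$ and define
$$t_P=\mu_{n_i+c(z)},\qquad s_P=t_Px_P.$$
Let $S$ be the set of all the points $s_P$. It satisfies \eqref{EQCOVER}, because $t_P$ is a term of $(\lambda_n)$ and, for every $a\in P$,
$$\|t_Pa-s_P\|=t_P\|a-x_P\|<2\mu_{n_i}h_i=\veps.$$

It remains to see that $S$ is $C$-sparse. First, $\|s_P\|\geq\mu_{n_0}/m\geq C$ for every cell $P$. Next, let $P$ and $P'$ be distinct cells, coming from $(i,z)$ and $(i',z')$, with $t_P\leq t_{P'}$. The blocks of indices $\{n_i+1,\dots,n_i+J\}$ are disjoint and follow one another in increasing order, so $i\leq i'$. There are two cases.
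\begin{itemize}
\item If $t_P=t_{P'}$, then $i=i'$ and $c(z)=c(z')$. Thus $z-z'$ is a nonzero element of $q\ZZ^d$, whence $\|x_P-x_{P'}\|\geq(q-1)h_i$ and
$$\|s_P-s_{P'}\|\geq\mu_{n_i}(q-1)h_i=(q-1)\veps/2\geq C.$$
\item If $t_P<t_{P'}$, then $t_P\leq t_{P'}/\sigma^2$, while $i\leq i'$ gives $\|x_P\|\leq\sigma\|x_{P'}\|$. Thus $\|s_P\|\leq\|s_{P'}\|/\sigma$ and
$$\|s_P-s_{P'}\|\geq(1-1/\sigma)\|s_{P'}\|\geq(1-1/\sigma)\mu_{n_0}/m\geq C.$$
\end{itemize}
The theorem now follows from Proposition \ref{PROPREDUCTION}.
\end{proof}

\begin{remark}
The proof applies to every sequence satisfying the conclusion of Lemma \ref{LEMBLOCKS}, and this condition is strictly weaker than (SG). Indeed, Definition \ref{DEFSG} with $B=1$ gives
$$\frac1{\mu_n}<\sum_{k>n}\frac1{\mu_k}\leq\frac\rho{(\rho-1)\mu_{n+1}},$$
so (SG) forces the ratios $\mu_{n+1}/\mu_n$, and hence the ratios $\lambda_{n+1}/\lambda_n$, to be bounded. The latter are unbounded when $(\lambda_n)$ enumerates the integers in $\bigcup_{k\geq1}[k!,2\cdot k!]$. Yet this sequence satisfies the conclusion of the lemma: take $\rho=1+1/(2J)$ and let $(\mu_n)$ enumerate the numbers $(1+j/J)\,k!$ with $0\leq j\leq J$ and $k\geq J+3$.
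\end{remark}

\end{document}
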